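\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}

\title{Charts and strong transitivity on masures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of vectorially Weyl automorphisms of a thick masure $\Delta$. Ciobotaru, M\"uhlherr and Rousseau proved that, if $G$ contains a strongly regular hyperbolic element and its horospherical stabilizers have closed orbits on opposite chambers, then strong transitivity on $\Delta$ is equivalent to strong transitivity on the twin building at infinity. We give a short proof under the same hypotheses by letting $G$ act on charts. Firstly, any two Weyl charts are joined by a chain in which consecutive charts agree on a sector. Secondly, a one-line identity, combined with the closed orbit condition, puts two charts that agree on a sector in the same orbit.
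\end{abstract}

\section{Introduction}

For Kac--Moody groups over valued fields, the role of the Bruhat--Tits building is played by the masure, constructed by Gaussent and Rousseau~\cite{GR08} and axiomatized by Rousseau~\cite{Rou11}. A masure $\Delta$ has a twin building $\bd\Delta$ at infinity, and one may ask whether strong transitivity of a group on $\Delta$ can be detected on $\bd\Delta$.

For thick simplicial affine buildings with their complete apartment systems the answer is positive. This is due to Burger and Mozes~\cite[Lemma~3.1.1]{BM00} for closed groups acting on locally finite trees, to Caprace and Ciobotaru~\cite{CaCi} for closed groups acting on locally finite buildings, and to Kramer and Schillewaert~\cite{KS17} in general. Without completeness the answer is negative even for trees~\cite[Remark~1.4]{CMR}. Extending the preprint~\cite{CR15}, Ciobotaru, M\"uhlherr and Rousseau~\cite{CMR} found sufficient conditions that apply to all thick masures. The purpose of this note is to give a simpler proof of their theorem.

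\subsection{The criterion for strong transitivity}

Let $G$ be a group of vectorially Weyl automorphisms of $\Delta$. The terminology is recalled in Sections~\ref{sec:masures} and~\ref{sec:st}.

\begin{definition}
For a chamber $c$ of $\bd\Delta$, write $c^{op}$ for the set of chambers opposite $c$. The \textbf{horospherical stabilizer} $G_c^0$ consists of the elements of $G$ that stabilize $c$ and have a fixed point in $\Delta$. \textbf{Condition (Top)} requires that, for every $c$, each $G_c^0$-orbit in $c^{op}$ be closed in $c^{op}$ for the cone topology.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{CMR}}]\label{thm:main}
Consider a group $G$ of vectorially Weyl automorphisms of a thick masure $\Delta$. Assume that Condition (Top) holds and that some element of $G$ is strongly regular hyperbolic. Then the two properties below are equivalent:
\begin{enumerate}[(i)]
\item the action of $G$ on $\Delta$ is strongly transitive;
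\item the action of $G$ on $\bd\Delta$ is strongly transitive.
\end{enumerate}
\end{theorem}

No discreteness, local finiteness or completeness is assumed, and factors of affine type are allowed.

\subsection{The method and earlier work}

We work with charts, that is, with parametrizations of apartments by the model apartment $\A$. The group $G$ acts on them on the left and the translations of $\A$ act on the right. Property (ii) says that there is one orbit of charts up to translation. Property (i) turns out to say that all Weyl charts lie in one orbit, so it implies (ii). This reformulation of (i) comes from a statement in which no group appears.

\begin{proposition}\label{prop:chain}
In a thick masure, any two Weyl charts are joined by a finite chain of Weyl charts in which consecutive terms agree on a positive sector of $\A$.
\end{proposition}

The same statement reduces (ii)$\Rightarrow$(i) to the case of two charts that agree on a sector. Under (ii), a strongly regular translation $\tau$ is realized by $G$ in \emph{every} chart. Applying $\tau^{-n}$ in one chart and $\tau^{n}$ in the other enlarges the sector of agreement until it exhausts $\A$; this is identity~\eqref{eq:key} below. Condition (Top) then lets us pass to the limit.

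In~\cite{CMR}, the implication (ii)$\Rightarrow$(i) rests on a homomorphism built from retractions (Lemma~4.3 there), an invariance lemma for orbits (Lemma~4.4) and the dynamics of strongly regular elements on $\bd\Delta$ (Proposition~6.1, for whose proof the reader is referred to~\cite{CaCi}). Identity~\eqref{eq:key} replaces these three results. That proof also needs a criterion for strong transitivity (Proposition~4.7), obtained from local chambers and the gluing results of~\cite[\S5]{Rou11}, while (i)$\Rightarrow$(ii) has an argument of its own (Proposition~4.9). Proposition~\ref{prop:chain} replaces both. Finally, we do not need the independence of the cone topology from its base point (Proposition~3.5 and Lemmas~3.6 and~3.7). We use only definitions from~\cite{CMR}, together with the four basic properties of apartments listed in Section~\ref{sec:facts}.

Several ideas are borrowed. Contracting by a strongly regular element and then using closedness of orbits is the strategy of~\cite{CaCi} and~\cite{CMR}. The elements in~\eqref{eq:key} are commutators, and commutators serve to fix sectors in~\cite[Lemma~2.3]{KS17}. Producing a reflection from three half-apartments is classical; see the proofs of~\cite[Theorem~B]{KS17} and~\cite[Proposition~4.9]{CMR}. The language of charts goes back to Tits~\cite{Tit86}. What we add is the observation that the half-apartment argument, run without a group, serves both implications, and that the dynamical part reduces to~\eqref{eq:key}.

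\subsection{Organization of the paper}

Section~\ref{sec:masures} contains the background. In Section~\ref{sec:st} we prove Proposition~\ref{prop:chain} and express both kinds of strong transitivity in terms of charts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Masures}\label{sec:masures}

Our conventions are those of~\cite[\S2]{CMR}, which follow~\cite{Rou11}.

\subsection{The model apartment}

Let $V$ be a finite dimensional real vector space with a finite free family of simple roots $\alpha_i\in V^*$ and coroots $\alpha_i^\vee\in V$, such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. Let $W^v$ be the vectorial Weyl group and put
$$C=\{v\in V\mid \alpha_i(v)>0\text{ for all }i\}.$$
The group $W^v$ permutes the cones $wC$ simply transitively. If $\alpha$ is a real root, then the pointwise stabilizer of $\ker\alpha$ in $W^v$ is $\{1,r_\alpha\}$, because $\ker\alpha$ contains a vectorial panel~\cite[1.3]{Rou11}.

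The \textbf{model apartment} $\A$ is the affine space $V$ with a family of \textbf{walls}. For each real root $\alpha$ there are infinitely many walls of direction $\ker\alpha$, one of which passes through $0$. Each wall $M$ bounds two closed \textbf{half-apartments} and has a reflection $r_M$. These reflections generate the affine Weyl group $W^a$, and $W^v\subset W^a\subset W^v\ltimes V$.

A \textbf{sector} of direction $\pm wC$ is a set $y\pm wC$; it is \textbf{positive} if the sign is $+$. Two sectors of the same direction contain a common subsector, so they have the same \textbf{germ}. We write $\pm\infty$ for the germ of $\pm C$. Every half-apartment contains a positive sector, since $\alpha$ takes opposite signs on $C$ and $r_\alpha C$.

\subsection{Charts and the building at infinity}\label{sec:facts}

A \textbf{masure} is a set $\Delta$ covered by \textbf{apartments} and subject to the axioms (MA1)--(MA4) and (MAO) of~\cite[Definition~2.1]{CMR}. Each apartment $A$ comes with bijections $f\colon\A\to A$, which we call \textbf{Weyl charts}; they form one orbit under composition with $W^a$. A \textbf{Weyl isomorphism} between apartments is a bijection taking Weyl charts to Weyl charts.

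A \textbf{chart} is a map $ft$, where $f$ is a Weyl chart and $t$ is any translation of $\A$. The charts onto a given apartment form one orbit under $W^v\ltimes V$. In particular, \emph{two charts with the same image that agree on a sector are equal}. A vectorially Weyl automorphism of $\Delta$ takes charts to charts, although it need not preserve the set of Weyl charts.

The \textbf{chambers at infinity} are the germs of sectors of $\Delta$. The pairs of \textbf{opposite} chambers are the pairs $\{f(+\infty),f(-\infty)\}$, for $f$ a chart. These chambers form the twin building $\bd\Delta$, whose twin apartments are the boundaries $\bd A$ of the apartments of $\Delta$~\cite[3.7]{Rou11}.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item A chamber at infinity lies in a common apartment with any given point, and with any other chamber at infinity. This is part of (MA3).
\item If two apartments $A,B$ share a sector, then some Weyl isomorphism $A\to B$ fixes $A\cap B$ pointwise. Thus for each chart $f$ onto $A$ there is a chart onto $B$, Weyl if $f$ is, that agrees with $f$ on $f^{-1}(B)$. This is a direct consequence of (MA2) and (MA4); see~\cite[2.6]{Rou11} or~\cite[\S2.7]{Heb21}.
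\item Two opposite chambers at infinity lie in only one apartment. This follows from (MA4), since their enclosure is the whole apartment.
\item Suppose that $\Delta$ is thick, and let $H_1,H_2$ be the two halves of an apartment determined by one of its walls. Then there is a half-apartment $H_3$ that meets $H_1\cup H_2$ exactly in this wall, and such that $H_1\cup H_3$ and $H_2\cup H_3$ are apartments~\cite[Proposition~2.9]{Rou11}.
\end{enumerate}
Thickness enters only through (F4).

\subsection{The cone topology}

Fix a base point $x\in\Delta$ for the rest of the paper. Each chamber at infinity $d$ is given an interior ideal point $\xi_d$, its \textbf{barycenter}, compatibly with vectorially Weyl isomorphisms of apartments. Let $[x,\xi_d)$ be the ray from $x$ towards $\xi_d$. The compatibility provides a vector $b\in -C$ such that
\begin{equation}\label{eq:ray}
[x,\xi_{h(-\infty)})=h(a+\R_{\geq0}\,b)\qquad\text{for every chart $h$ with $h(a)=x$.}
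\end{equation}
The \textbf{cone topology} is generated by the sets of chambers $d$ for which $[x,\xi_d)$ begins with a prescribed segment~\cite[Definitions~3.1 and~3.2]{CMR}. It does not depend on $x$ or on the barycenters, but our proof works for any one choice of them.

\section{Stabilizers and strong transitivity}\label{sec:st}

From now on $\Delta$ is a thick masure and $G$ is a group of vectorially Weyl automorphisms of $\Delta$.

The axioms (MA2) and (MA4) list certain filters $\Omega$ and require that any two apartments containing $\Omega$ be related by a Weyl isomorphism fixing the enclosure of $\Omega$. All we need to know about this list is that it includes the germs of sectors.

\begin{definition}[{\cite[Definitions~4.1 and~4.6]{CMR}}]
The group $G$ is \textbf{strongly transitive on $\Delta$} if the isomorphisms required by (MA2) and (MA4) can always be taken to be restrictions of elements of $G$. It is \textbf{strongly transitive on $\bd\Delta$} if it is transitive on the pairs $(\bd A,c)$, where $A$ is an apartment and $c$ is a positive chamber of $\bd A$.
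\end{definition}

\begin{lemma}\label{lem:infinity}
The group $G$ is strongly transitive on $\bd\Delta$ if and only if, for any charts $f$ and $f'$, there are $g\in G$ and a translation $t$ of $\A$ such that $f'=gft$.
\end{lemma}

\begin{proof}
The map $f\mapsto(\bd f(\A),f(+\infty))$ from charts to pairs is onto and $G$-equivariant. Its fibres are the orbits of the translation group, because $\bd A$ determines $A$ by (F3) and the stabilizer of $+\infty$ in $W^v\ltimes V$ is $V$.
\end{proof}

\begin{lemma}\label{lem:horo}
If $c$ is a positive chamber at infinity, then each $u\in G_c^0$ fixes pointwise a sector with germ $c$.
\end{lemma}

\begin{proof}
Let $u$ fix $y\in\Delta$. By (F1) there is a chart $h$ with $h(0)=y$ and $h(+\infty)=c$. By (F2) there is a chart $h'$ onto $uh(\A)$ that agrees with $h$ at $0$ and on a sector $S$ of direction $C$. The element $h'^{-1}uh$ of $W^v\ltimes V$ fixes $0$ and stabilizes $+\infty$, so it is trivial. Hence $uh=h$ on $S$.
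\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Write $f\sim f'$ if the Weyl charts $f,f'$ are joined by a chain as in the statement. This is an equivalence relation.

Let $f$ be a Weyl chart and let $M$ be a wall of $\A$, bounding the half-apartments $D$ and $D'$. Put $H_1=f(D)$ and $H_2=f(D')$, and take $H_3$ as in (F4). Applying (F2) three times, we obtain Weyl charts $f_1,f_2,f_3$ with the following images:
$$
\begin{array}{c|cccc}
 & f & f_1 & f_2 & f_3\\ \hline
D & H_1 & H_1 & H_2 & H_2\\
D' & H_2 & H_3 & H_3 & H_1
\end{array}
$$
Consecutive charts agree on the half-apartment whose image is unchanged, and this half-apartment contains a positive sector. So $f\sim f_3$. The element $f^{-1}f_3$ of $W^a$ fixes $M$ pointwise and exchanges $D$ and $D'$, so it is $r_M$. Thus $f\sim fr_M$ for all $f$ and $M$. As the $r_M$ generate $W^a$, all Weyl charts with the same image are equivalent.

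Now let $f,f'$ be any two Weyl charts. By (F1), some apartment $B$ contains $f(+\infty)$ and $f'(+\infty)$. By (F2), each of $f,f'$ is equivalent to a Weyl chart onto $B$. Hence $f\sim f'$.
\end{proof}

\begin{corollary}\label{cor:charts}
The following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is strongly transitive on $\Delta$;
\item any two Weyl charts that agree on a sector of direction $C$ lie in the same $G$-orbit;
\item all Weyl charts lie in one $G$-orbit.
\end{enumerate}
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b): If $f,f'$ agree on a sector $S$, then some $g\in G$ maps $f(\A)$ onto $f'(\A)$ and fixes a subsector of $f(S)$ pointwise. The charts $gf$ and $f'$ have the same image and agree on a sector, so they are equal.

(b)$\Rightarrow$(c): If Weyl charts $f,f'$ agree on a sector of direction $wC$, with $w\in W^v$, then (b) applies to $fw$ and $f'w$, and gives $f'\in Gf$. Now use Proposition~\ref{prop:chain}.

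(c)$\Rightarrow$(a): Let $\varphi\colon A\to A'$ be any Weyl isomorphism and let $f$ be a Weyl chart onto $A$. Then $\varphi f=gf$ for some $g\in G$, that is, $\varphi=g|_A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

An element $\gamma\in G$ is \textbf{strongly regular hyperbolic} if it stabilizes an apartment $A$ and acts on it as a translation whose vector, read in a chart, lies in one of the open cones $\pm wC$. In~\cite[Definition~5.1]{CMR}, $\gamma$ is only required to translate one line of $A$ by such a vector. This is equivalent: $\gamma$ then stabilizes two opposite chambers of $\bd A$, so it stabilizes $A$ by (F3), and its linear part on $A$ is an element of $W^v$ that stabilizes a chamber, hence is trivial.

\begin{proposition}\label{prop:contract}
Suppose that $G$ is strongly transitive on $\bd\Delta$ and contains a strongly regular hyperbolic element. Let $f,f'$ be charts that agree on a sector $S$ of direction $C$. Then there are a vector $v\in C$ and elements $u_n\in G$ such that $u_nf'=f$ on $S-nv$, for all $n\geq0$.
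\end{proposition}

\begin{proof}
Let $\gamma\in G$ be strongly regular hyperbolic. After replacing $\gamma$ by its inverse if necessary, we can choose a chart $h$ with $\gamma h=h\tau$, where $\tau(a)=a-v$ and $v\in C$. By Lemma~\ref{lem:infinity}, every chart has the form $ght$, and since translations commute,
$$(g\gamma g^{-1})(ght)=gh\tau t=(ght)\tau.$$
So there are $\gamma_1,\gamma_2\in G$ with $\gamma_1f=f\tau$ and $\gamma_2f'=f'\tau$. Put $u_n=\gamma_1^n\gamma_2^{-n}$. On the sector $\tau^n(S)=S-nv$ we have
\begin{equation}\label{eq:key}
u_nf'=\gamma_1^n\,f'\,\tau^{-n}=\gamma_1^n\,f\,\tau^{-n}=f.
\end{equation}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every chart is a Weyl chart composed with a translation. So (i) implies (ii), by Corollary~\ref{cor:charts}(c) and Lemma~\ref{lem:infinity}.

Assume (ii). By Corollary~\ref{cor:charts}(b), it suffices to show that two charts $f,f'$ that agree on a sector $S$ of direction $C$ lie in the same $G$-orbit. By (F1) and (F2), there is a third chart whose image contains the base point $x$ and which agrees with both on a subsector of $S$. Comparing each of $f,f'$ with this chart, we may assume that $x\in f(\A)$. Put
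$$c=f(+\infty)=f'(+\infty),\qquad d=f(-\infty),\qquad d'=f'(-\infty),$$
so that $d,d'\in c^{op}$. Take $v$ and $u_n$ as in Proposition~\ref{prop:contract}.

Since $v\in C$, the sector $S-nv$ contains $S$. Thus $u_n$ fixes $f'(S)=f(S)$ pointwise, and $u_n\in G_c^0$. Moreover, any given bounded subset of $\A$ lies in $S-nv$ for large $n$. By~\eqref{eq:ray}, applied to $f$ and $u_nf'$, any given initial segment of $[x,\xi_d)$ is therefore an initial segment of $[x,\xi_{u_nd'})$ for large $n$. In other words, $u_nd'\to d$ in the cone topology.

By Condition (Top), there is $u\in G_c^0$ with $ud'=d$. The images of $uf'$ and $f$ both contain $c$ and $d$, so they coincide by (F3). By Lemma~\ref{lem:horo}, we have $uf'=f'=f$ on a subsector of $S$. Hence $uf'=f$.
\end{proof}

\begin{remark}
The implication (i)$\Rightarrow$(ii) used neither Condition (Top) nor the hyperbolic element. The converse used Condition (Top) only for positive chambers.
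\end{remark}

The charts also give a quick proof of~\cite[Corollary~1.8]{CMR}, without the panel trees used there.

\begin{corollary}
Suppose that the generalized Cartan matrix has no indecomposable block of affine type. Then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\bd\Delta$, satisfies Condition (Top) and contains a strongly regular hyperbolic element.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we need only derive the last two properties from strong transitivity on $\Delta$. By definition, $G_c^0$ is then transitive on the apartments containing $c$, hence on $c^{op}$. This gives Condition (Top).

For an indecomposable generalized Cartan matrix of finite or indefinite type, some real combination of the rows has only positive entries~\cite[Theorem~4.3]{Kac90}. So the real span of the $\alpha_i^\vee$ meets $C$. Products of reflections in parallel walls show that $W^a$ contains the translations by $k_i\alpha_i^\vee$, for some $k_i>0$. As $C$ is an open cone, it contains an integer combination of these vectors. Let $t\in W^a$ be the corresponding translation and let $f$ be a Weyl chart. By Corollary~\ref{cor:charts}(c) there is $\gamma\in G$ with $\gamma f=ft$, and $\gamma$ is strongly regular hyperbolic.
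\end{proof}

\end{document}
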